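\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\bc}{bar}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the Brezis--Nirenberg problem for $-\Delta+(-\Delta)^s$ in a smooth bounded domain of $\R^n$ with nontrivial $\Z_2$-homology, for $s<n/(2n-2)$. This range contains $(0,1/2]$ in every dimension.

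For a linear perturbation, we prove that a positive solution exists if and only if the parameter lies below the first eigenvalue. If $n\ge4-2s$, every such parameter carries infinitely many positive solutions. No symmetry or smallness is assumed.

We also treat superlinear perturbations and, for every $s\in(0,1)$, domains whose topology is visible at a small scale.
\end{abstract}

\title[Positive solutions for mixed operators]{A Bahri--Coron type result and infinitely many positive solutions for mixed local and nonlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper deals with positive solutions of critical problems driven by the operator
$$\LL=-\Delta+(-\Delta)^s,\qquad s\in(0,1),$$
and with the effect of the topology of the domain on their existence and their number.

The operator $\LL$ combines Brownian diffusion with long jumps, and its two parts scale differently. The fractional part leaves the best Sobolev constant unchanged, but it raises the energy of a concentrating function. For this reason the method of Brezis and Nirenberg \cite{BN} fails for small perturbations. We will show that the same effect produces solutions at higher energies.

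Throughout, $n\ge3$, $2^*=\frac{2n}{n-2}$, and $\Omega\subset\R^n$ is a smooth, bounded and connected open set. For $p\in[1,2^*-1)$ and $\lambda\in\R$ we consider
\begin{equation}\label{P}
\begin{cases}
\LL u=u^{2^*-1}+\lambda u^p&\text{in }\Omega,\\
u\gneqq0&\text{in }\Omega,\\
u\equiv0&\text{in }\R^n\setminus\Omega.
\end{cases}
\end{equation}
We denote by $\lambda_1$ and $\lambda_{1,s}$ the first Dirichlet eigenvalues of $\LL$ and of $(-\Delta)^s$ in $\Omega$.

Problem \eqref{P} was introduced by Biagi, Dipierro, Valdinoci and Vecchi \cite{BDVV}. For $p=1$, their Theorem~1.4 gives a threshold $\lambda^*\in[\lambda_{1,s},\lambda_1)$ such that a solution exists for $\lambda^*<\lambda<\lambda_1$. It also shows that there is no solution for $\lambda\ge\lambda_1$, and none in an explicit ball of $L^{2^*}$ for $0<\lambda\le\lambda_{1,s}$.

Less is known below $\lambda^*$. On star-shaped domains, Biswas \cite{Biswas} excluded solutions for $\lambda\le(1-s)\lambda_{1,s}$. Khachnaoui \cite{Kh} found pairs of solutions below the threshold when $n=5$ and the fractional term has a small coefficient. Chakraborty, Gupta, Malhotra and Sreenadh \cite{CGMS} obtained one solution for $\lambda=0$, in large dimension, when $\Omega$ contains an annulus with a large ratio of radii around a hole. They asked whether the restrictions on the dimension and on the geometry can be relaxed.

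We work under the hypothesis used by Bahri and Coron \cite{BC} for the Laplacian,
\begin{equation}\label{top}
H_d(\Omega;\Z_2)\ne0\quad\text{for some }d\ge1,
\end{equation}
and with
\begin{equation}\label{srange}
0<s<\frac{n}{2(n-1)}.
\end{equation}
Our main result determines the whole set of parameters for which the problem with $p=1$ is solvable.

\begin{theorem}\label{thm:lin}
Assume \eqref{top} and \eqref{srange}, and let $p=1$. Then the following assertions hold.
\begin{enumerate}
\item Problem \eqref{P} has a solution if and only if $\lambda<\lambda_1$.
\item If $n\ge4-2s$, then for every $\lambda<\lambda_1$ problem \eqref{P} has infinitely many solutions, with pairwise different energies.
\end{enumerate}
\end{theorem}

The condition $n\ge4-2s$ means that either $n\ge4$, or $n=3$ and $s\ge1/2$. Thus, on these domains, the interval $(\lambda^*,\lambda_1)$ of \cite[Theorem~1.4]{BDVV} becomes $(-\infty,\lambda_1)$, and in case (2) one solution becomes infinitely many. In particular, the restriction to a ball in the nonexistence part of that theorem cannot be dropped. By \cite{Biswas}, some assumption on $\Omega$ is necessary.

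We turn to superlinear perturbations. For $n\ge4-2s$, \cite[Theorem~1.5]{BDVV} gives a solution for all $\lambda>0$ if $p>1+\frac{4s}{n-2}$, and only for large $\lambda$ otherwise.

\begin{theorem}\label{thm:sup}
Assume \eqref{top} and \eqref{srange}, and let $\lambda\ge0$.
\begin{enumerate}
\item If $n\ge4-2s$ and $1<p<1+\frac{4s}{n-2}$, then \eqref{P} has infinitely many solutions.
\item If $n=3$, $s<1/2$ and $1<p<5$, then \eqref{P} has a solution.
\end{enumerate}
\end{theorem}

Condition \eqref{srange} arises as follows. If $k$ bubbles of width $\mu$ are placed along a curve, the fractional term costs about $k\mu^{2-2s}$, while the attraction of neighbouring bubbles gains about $k(k\mu)^{n-2}$. When $n>4-2s$, the maximum in $\mu$ of the difference tends to zero as $k\to\infty$ exactly under \eqref{srange}. We do not know whether Theorem~\ref{thm:lin} holds for larger $s$, or on noncontractible domains that violate \eqref{top}. For arbitrary $s$ we prove the following result.

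\begin{theorem}\label{thm:small}
Let $s\in(0,1)$ and let $G\subset\R^n$ be a smooth bounded domain. There exists $\theta_0=\theta_0(n,s,G)>0$ with the following property. Suppose that $0<\theta\le\theta_0$, that $\theta G\subseteq\Omega$, and that the map $H_d(\theta G;\Z_2)\to H_d(\Omega;\Z_2)$ is nonzero for some $d\ge1$. Then \eqref{P} has a solution if $p=1$ and $0\le\lambda<\lambda_1$, and also if $1<p<2^*-1$ and $\lambda\ge0$.
\end{theorem}

Taking an annulus as $G$, we cover domains with a small hole in every dimension.

The general scheme of the proofs comes from work on local equations. Barycenter spaces and the convexity estimate behind Lemma~\ref{lem:sum} are from \cite{BC}, and Section~\ref{sec:BC} adapts the induction of that paper. Chen and Ma \cite{CM} used equality of local masses to keep the energy above the level of $k$ bubbles, for Yamabe-type equations with a potential; see also \cite{RRY} for a Bahri--Coron theorem in hyperbolic space. The preprint \cite{Neu}, on a critical Neumann problem, intersects collinear configurations with dyadic clusters, and obtains infinitely many solutions from energy remainders that tend to zero. Dyadic constructions of this kind go back to \cite{Fuks,Gromov}.

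Three further ingredients are needed here. The first is a family of test functions whose error is linear in $k$, although the operator is nonlocal. The second is a lower bound valid for every $\lambda<\lambda_1$, even though for $\lambda>0$ the perturbation lowers the energy. The third is an intersection property for configurations lying on one-dimensional slices of an arbitrary homology class.

\subsection{Plan of the paper}
Section~\ref{sec:set} introduces the variational and topological setting. Section~\ref{sec:est} contains the upper and lower energy estimates, and Section~\ref{sec:top} the intersection property. The three theorems are proved in Section~\ref{sec:crit}.

\section{The functional setting}\label{sec:set}
We set $m=n-2$ and write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$. Homology and cohomology have coefficients in $\Z_2$. Let $\X$ be the space $H^1_0(\Omega)$, with functions extended by zero, and with the Hilbert norm
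$$\rho(u)^2=\|\nabla u\|_2^2+[u]_s^2,\qquad [u]_s^2=\iint_{\R^{2n}}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy.$$
We normalize $(-\Delta)^s$ so that $[\cdot]_s^2$ is its quadratic form. As in \cite{BDVV}, a \emph{solution} of \eqref{P} is a nonnegative, nonzero weak solution in $\X$. The inequality
\begin{equation}\label{interp}
[u]_s\le C\|u\|_2^{1-s}\|\nabla u\|_2^s
\end{equation}
shows that $\X$ embeds compactly in $H^s(\R^n)$.

Let $S$ be the best constant in $S\|v\|_{2^*}^2\le\|\nabla v\|_2^2$. Put $D=(\mu^2+|x|^2)^{1/2}$ and
$$U_\mu(x)=(nm)^{m/4}\mu^{m/2}D^{-m},$$
so that $-\Delta U_\mu=U_\mu^{2^*-1}$ and $\int U_\mu^{2^*}=S^{n/2}$. The Bianchi--Egnell inequality \cite{BE} states that, for all $v\in D^{1,2}(\R^n)$,
\begin{equation}\label{BE}
\Def(v):=\|\nabla v\|_2^2-S\|v\|_{2^*}^2\ge c\inf_{b,\mu,y}\big\|\nabla\big(v-bU_\mu(\cdot-y)\big)\big\|_2^2.
\end{equation}

From now on, either $p=1$ and $\lambda<\lambda_1$, or $1<p<2^*-1$ and $\lambda\ge0$. Define
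$$J(u)=\frac12\rho(u)^2-\frac1{2^*}\int u_+^{2^*}-\frac{\lambda}{p+1}\int u_+^{p+1},\qquad \mathcal E=nS^{-n/2}J.$$
Testing with $u_-$ shows that the nonzero critical points of $J$ solve \eqref{P}. For $u_+\ne0$ we set
$$I(u)=\max_{t>0}\mathcal E(tu).$$
Since $\rho(u_+)\le\rho(u)$, we have $I(u_+)\le I(u)$. We regard $I$ as a functional on $\{\rho(u)=1,\ u_+\neq0\}$, identify $u$ with $u/\rho(u)$, and write $I^c=\{I\le c\}$.

By the usual Nehari reduction \cite{SW}, $I$ is of class $C^1$, its sublevel sets are complete, and $\|u_+\|_{2^*}$ is bounded away from zero on each of them. Moreover, multiplying a Palais--Smale sequence of $I$ by the maximizing factors $t$ gives a Palais--Smale sequence of $\mathcal E$ at the same level. We call $c$ a \emph{PS level} if $I$ has a Palais--Smale sequence at level $c$. The pseudo-gradient flow gives:
\begin{equation}\label{defo}
\text{if $[a,b]$ contains no PS level, $I^a$ is a strong deformation retract of $I^b$.}
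\end{equation}

Let $\PP$ be the compact convex set of probability measures on $\overline\Omega$, with the distance
$$\dist(\nu,\nu')=\sup\Big\{\int g\,d(\nu-\nu'):\ \operatorname{Lip}g\le1\Big\},$$
which induces the weak topology. We associate with $u$ the measure
$$\Theta(u)=\frac{u_+^{2^*}\,dx}{\int u_+^{2^*}}\in\PP.$$
The map $\Theta$ is Lipschitz on each $I^c$. For a compact set $X$, we denote by $\BB_k(X)$ the set of probability measures supported on at most $k$ points of $X$.

The next lemma is a version of the compactness theorem of \cite{CGMS}.

\begin{lemma}\label{lem:PS}
Let $(u_\ell)$ be a Palais--Smale sequence of $I$ at level $c$. Then $c=\mathcal E(u)+\kappa$, where $\kappa\ge0$ is an integer and $u$ is either zero or a solution of \eqref{P}. If $u=0$, then $\kappa\ge1$ and, along a subsequence, $\Theta(u_\ell)\to\frac1\kappa\sum_{i=1}^\kappa\delta_{x_i}$ for some $x_i\in\overline\Omega$.
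\end{lemma}

\begin{proof}
After multiplication by positive factors, $(u_\ell)$ is a bounded Palais--Smale sequence of $J$. A subsequence converges weakly to a critical point $u$, and strongly in $H^s$ and in $L^{p+1}$. By the Brezis--Lieb lemma \cite{BL}, $v_\ell=u_\ell-u$ is a Palais--Smale sequence of $\frac12\|\nabla v\|_2^2-\frac1{2^*}\int v_+^{2^*}$ at level $\lim J(u_\ell)-J(u)$. Testing with $(v_\ell)_-$ shows that $(v_\ell)_-\to0$ in $\X$.

We now apply Struwe's theorem for nonnegative sequences \cite{Struwe,MW,CGS}. Along a subsequence, and up to an error tending to zero in $D^{1,2}(\R^n)$, the function $v_\ell$ is a sum of $\kappa$ concentrating and asymptotically orthogonal bubbles $U_\mu(\cdot-y)$. Its energy tends to $\kappa S^{n/2}/n$. Since $\inf I>0$, the lemma follows.
\end{proof}

Finally, we fix the topological data. By Thom's theorem \cite{Thom}, every class in $H_d(\Omega)$ is the image of the fundamental class of a closed smooth manifold. Under \eqref{top} there are thus a closed connected $d$-manifold $M$ and a map $f:M\to\Omega$ with $f_*[M]\ne0$. Necessarily $d\le n-1$. After a homotopy, $f$ is simplicial with respect to a linear triangulation of $\Omega$, so that $P=f(M)$ is a finite complex of dimension $d$. We choose a collar neighbourhood $\Omega'$ of $\overline\Omega$, homotopy equivalent to $\Omega$, and a class
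$$\mathfrak a\in H^d(\Omega')\quad\text{with}\quad\langle\mathfrak a,f_*[M]\rangle=1.$$

\section{The mixed energy of several bubbles}\label{sec:est}

\subsection{The upper bound}
Let $\Lambda=\max\{-\lambda,0\}$. For $\e\in\{0,1\}$ we put $\LL_\e=-\Delta+\e\big((-\Delta)^s+\Lambda\big)$ and
$$I_\e(u)=\left(\frac{\|\nabla u\|_2^2+\e\big([u]_s^2+\Lambda\|u\|_2^2\big)}{S\|u\|_{2^*}^2}\right)^{n/2}.$$
Then $I\le I_1$ on nonnegative functions. We fix an exponent $\tau$ such that
\begin{equation}\label{tau}
0<\tau<m,\qquad\text{and}\quad\tau\le2-2s\ \text{ if }\e=1.
\end{equation}
Our test functions are built from
$$\varphi_\mu=U_\mu\big(1-(D/R)^\tau\big)_+,\qquad 0<\mu<R.$$
These functions are supported in $B_R$ and depend continuously on $\mu$ in $H^1$. Rescaling and dominated convergence give $\|\nabla(\varphi_\mu-U_\mu)\|_2\to0$ as $\mu\to0$. The factor in parentheses is chosen so that its contribution to $-\Delta\varphi_\mu$ absorbs the nonlocal term.

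\begin{lemma}\label{lem:sub}
Let $R>0$ be small. For all small $\mu$ there is a bounded function $V_\mu\ge0$ such that $\LL_\e\varphi_\mu\le V_\mu\varphi_\mu$ weakly in $\R^n$, and
$$V_\mu\ge U_\mu^{2^*-2}\ \text{ in }B_\mu,\qquad\int V_\mu^{n/2}\le S^{n/2}(1+C\mu^\tau),$$
with $C$ independent of $\mu$.
\end{lemma}

\begin{proof}
Let $\psi=U_\mu(1-(D/R)^\tau)$, so that $\varphi_\mu=\psi_+$. For $0<b\le m$ we have
$$-\Delta D^{-b}=bD^{-b-4}\big((m-b)D^2+(b+2)\mu^2\big),\qquad|(-\Delta)^sD^{-b}|\le CD^{-b-2s}.$$
To check the second formula, we may assume by scaling that $D(x)=1$. Then $D^{-b}$ is bounded in $C^2(B_{1/2}(x))$, and $D(y)^{-b}\le|y|^{-b}$ everywhere, with $b<n$.

We use these formulas with $b=m$ and $b=m-\tau$. For $R\le1$ we obtain, in $\{D<R\}$,
$$\LL_\e\psi\le U_\mu^{2^*-1}-\tau(m-\tau)R^{-\tau}D^{\tau-2}U_\mu+\e C_1D^{-2s}U_\mu,$$
where $C_1$ does not depend on $R$ or $\mu$. If $\e=1$, then \eqref{tau} gives $D^{-2s}\le R^{2-2s}R^{-\tau}D^{\tau-2}$ in this set. Hence, for $R$ small and fixed,
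$$\LL_\e\psi\le U_\mu\Big(nm\,\mu^2D^{-4}-\tfrac12\tau(m-\tau)R^{-\tau}D^{\tau-2}\Big)\quad\text{in }\{D<R\}.$$
Let $R'=2^{-1/\tau}R$. The right-hand side is at most $U_\mu^{2^*-1}$, and for small $\mu$ it is negative in $\{R'\le D<R\}$. Therefore $\LL_\e\psi\le V_\mu\psi$ in $\{\psi>0\}$, where
$$V_\mu=\frac{U_\mu^{2^*-2}}{1-(D/R)^\tau}\,\mathbf 1_{\{D<R'\}}.$$
Moreover $\int V_\mu^{n/2}\le\int U_\mu^{2^*}(1+CD^\tau)\le S^{n/2}(1+C\mu^\tau)$.

Let $F$ be smooth and convex, with $F=0$ on $(-\infty,0]$ and $0\le F'\le1$. By convexity,
$$\LL_\e F(\psi)\le F'(\psi)\LL_\e\psi\le V_\mu\varphi_\mu\quad\text{in }\R^n.$$
Letting $F(t)$ tend to $t_+$ completes the proof.
\end{proof}

We fix $R$ as in Lemma~\ref{lem:sub}, with $R<\dist(P,\partial\Omega)$. For $\nu=\sum t_i\delta_{x_i}$ supported in $P$, the function $\nu*\varphi_\mu=\sum t_i\varphi_\mu(\cdot-x_i)$ belongs to $\X$ and depends continuously on $(\nu,\mu)$.

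\begin{lemma}\label{lem:sum}
There are $C,c,\varrho_1>0$, independent of $k$, with the following property. Let $0<\mu\le\varrho\le\varrho_1$ and let $\nu=\sum_{i=1}^kt_i\delta_{x_i}$ be a probability measure. Suppose that $x_1,\dots,x_k$ can be divided into at most $k-N$ groups of diameter at most $\varrho$, where $N\ge0$. Then
$$I_\e(\nu*\varphi_\mu)\le k+Ck\mu^\tau-cN(\mu/\varrho)^m.$$
\end{lemma}

\begin{proof}
Let $u=\nu*\varphi_\mu$, and let $\varphi_i$, $V_i$ be the translates of $\varphi_\mu$, $V_\mu$ centred at $x_i$. Put $w_i=t_i\varphi_i/u$ where $u>0$, and $w_i=0$ elsewhere. We test the inequality for $\varphi_i$ with $t_iu$ and sum over $i$. By the inequalities of H\"older and Jensen,
$$\langle\LL_\e u,u\rangle\le\int u^2\sum_iw_iV_i\le\|u\|_{2^*}^2\Big(\sum_i\int w_iV_i^{n/2}\Big)^{2/n}.$$
Consequently
$$I_\e(u)\le k+Ck\mu^\tau-S^{-n/2}\sum_i\int_{B_\mu(x_i)}(1-w_i)V_i^{n/2}.$$
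In each group, select an index with the largest weight. At least $N$ indices are not selected. Let $i$ be one of them, and let $j$ be the selected index of its group. If $\varrho_1$ is small, then in $B_\mu(x_i)$ we have $\varphi_j\ge c\mu^{m/2}\varrho^{-m}$ and $\varphi_i\le C\mu^{-m/2}$. Since $t_j\ge t_i$, it follows that
$$1-w_i\ge\frac{\varphi_j}{\varphi_i+\varphi_j}\ge c(\mu/\varrho)^m\quad\text{in }B_\mu(x_i).$$
Finally, $\int_{B_\mu}V_\mu^{n/2}\ge\int_{B_1}U_1^{2^*}$.
\end{proof}

The same proof, with $U_\mu$ and $U_\mu^{2^*-2}$ in place of $\varphi_\mu$ and $V_\mu$, gives $I_0(\nu*U_\mu)\le k$ and, for $i\neq j$,
\begin{equation}\label{exact}
I_0(\nu*U_\mu)\le k-c\Big(\frac{\mu}{\mu+|x_i-x_j|}\Big)^m.
\end{equation}

\subsection{The lower bound}\label{sec:low}
We fix $k=2^h$, with $h\ge1$, and a small $r_0>0$. In this subsection constants may depend on $k$ and $r_0$.

Let $T$ be the manifold of probability measures on $\R^n$ that consist of exactly $k$ atoms. Suppose that the atoms are labelled by the words of length $h$ in the letters $+$ and $-$. For a word $\w$ of length $|\w|\le h$, let $x_\w$ be the arithmetic mean of the atoms whose label begins with $\w$. For $|\w|<h$, define $e_\w$ by $x_{\w\pm}=x_\w\pm e_\w$. The point $x_\emptyset$ and the $k-1$ vectors $e_\w$ are linear coordinates for the labelled atoms.

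Let $\DD_0\subset T$ be the set of measures such that, for some labelling,
\begin{equation}\label{tree}
\text{all weights equal $1/k$,}\qquad|e_\w|=10^{-|\w|}r_0\quad\text{for all }|\w|<h.
\end{equation}
For such a measure, two atoms whose labels have a longest common prefix of length $l$ are at a distance between $\frac{16}910^{-l}r_0$ and $\frac{20}910^{-l}r_0$. The distances therefore determine the labelling, up to automorphisms of the binary tree. Hence $\DD_0$ is a closed submanifold of $T$ of codimension $2k-2$, with local equations \eqref{tree}. The atoms lie within $2r_0$ of their mean, and their mutual distances exceed $10r$, where $r=10^{-h}r_0$. The set $\DD=\DD_0\cap\PP$ is compact.

We next assign $k$ atoms to every measure close to $\DD$. Let $\delta_0=r/(4k)$ and $\phi(x)=\min\{1,(3-|x|/r)_+\}$. Suppose that
$$\nu\in\PP,\qquad\bar\nu=\frac1k\sum_i\delta_{z_i}\in\DD,\qquad\dist(\nu,\bar\nu)\le\delta_0.$$
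Then $|\phi*\nu-\phi*\bar\nu|\le1/(4k)$. Thus the function
$$\zeta_\nu=\min\{1,(4k\,\phi*\nu-1)_+\}$$
equals $1$ on each $B_{2r}(z_i)$ and vanishes outside $\bigcup_iB_{3r}(z_i)$. Let $m_i$ and $x_i$ be the mass and the centre of mass of $\zeta_\nu\nu$ restricted to $B_{3r}(z_i)$, and set
$$\Pi(\nu)=\frac{\sum_im_i\delta_{x_i}}{\sum_im_i}\in T.$$
Two admissible choices of $\bar\nu$ have atoms within $r/2$ of each other. So $\Pi(\nu)$ does not depend on this choice, and $\Pi$ is continuous. Each ball $B_{2r}(z_i)$ has positive $\nu$-measure, and therefore
\begin{equation}\label{atoms}
\text{if $\nu\in\BB_k(\overline\Omega)$ and $\dist(\nu,\DD)\le\delta_0$, then $\nu\in T$ and $\Pi(\nu)=\nu$.}
\end{equation}
For $0<\delta\le\delta_0$ we define the compact sets
\begin{align*}
\Sigma_\delta&=\{\nu\in\PP:\ \dist(\nu,\DD)\le\delta,\ \Pi(\nu)\in\DD_0\},\\
\Gamma_\delta&=\{\nu\in\Sigma_\delta:\ \dist(\nu,\DD)=\delta\}.
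\end{align*}
By \eqref{atoms},
\begin{equation}\label{disj}
\Sigma_\delta\cap\BB_k(\overline\Omega)=\DD,\qquad\Gamma_\delta\cap\BB_k(\overline\Omega)=\emptyset,\qquad\Sigma_\delta\cap\BB_{k-1}(\overline\Omega)=\emptyset.
\end{equation}

\begin{proposition}\label{prop:low}
Let $n\ge4-2s$ and $1\le p<1+\frac{4s}{n-2}$. There are $\delta\in(0,\delta_0]$ and $\eta>0$ such that
$$\Theta(u)\in\Sigma_\delta\ \Longrightarrow\ I(u)\ge k,\qquad\quad\Theta(u)\in\Gamma_\delta\ \Longrightarrow\ I(u)\ge k+\eta.$$
\end{proposition}

\begin{proof}
We may assume that $u\ge0$ and $\|u\|_{2^*}=1$. Put $E(u)=\rho(u)^2-k^{2/n}S$.

\medskip
\textsc{Step 1: localization.} Let $\nu=\Theta(u)\in\Sigma_{\delta_0}$, and let $\bar\nu=\frac1k\sum\delta_{z_i}\in\DD$ satisfy $\dist(\nu,\bar\nu)\le\delta_1\le\delta_0$. Choose smooth functions $\chi_0,\dots,\chi_k\ge0$ with $\sum_{i=0}^k\chi_i^2=1$ and $|\nabla\chi_i|\le C$. For $i\ge1$ we require that $\chi_i=1$ in $B_r(z_i)$ and that $\chi_i$ is supported in $B_{2r}(z_i)$. For $v\in\X$,
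\begin{equation}\label{IMS}
\|\nabla v\|_2^2=\sum_{i=0}^k\Big(\|\nabla(\chi_iv)\|_2^2-\int|\nabla\chi_i|^2v^2\Big)\ge\sum_{i=0}^k\|\nabla(\chi_iv)\|_2^2-C\|v\|_2^2.
\end{equation}
Let $\beta=\int\chi_0^2u^{2^*}$. The $\nu$-measure of $\{\chi_0\ne0\}$ is at most $\delta_1/r$. The inequalities of H\"older and Sobolev then give
\begin{equation}\label{beta}
\beta\le C\delta_1^{2/n}\|\nabla(\chi_0u)\|_2^2.
\end{equation}
The masses $m_i$ are all equal, and the $\nu$-measure of the complement of $\bigcup B_{2r}(z_i)$ is at most $\beta$. Hence $m_i\ge(1-\beta)/k$ and $\nu(B_{2r}(z_i))\ge1/k-2\beta$. In this ball $1-\chi_i^{2^*}\le C\chi_0^2$, so
\begin{equation}\label{mass}
\|\chi_iu\|_{2^*}^{2^*}\ge\frac1k-C\beta\quad(i\ge1),\qquad\sum_{i=1}^k\|\chi_iu\|_{2^*}^2\ge k^{2/n}-C\beta.
\end{equation}
If $\delta_1$ is small, \eqref{IMS}, \eqref{beta} and \eqref{mass} yield
\begin{equation}\label{loc}
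[u]_s^2+\sum_{i=1}^k\Def(\chi_iu)+\frac12\|\nabla(\chi_0u)\|_2^2\le E(u)+C\|u\|_2^2.
\end{equation}

\medskip
\textsc{Step 2: the role of $\lambda_1$.} Let $\Theta(u_\ell)\in\Sigma_{\delta_0}$ converge to $\frac1k\sum\delta_{z_i}\in\DD$, and set $t_\ell=\|u_\ell\|_2$. Then $t_\ell\to0$, because the limit measure is atomic. We claim that
\begin{equation}\label{claim}
\liminf_{\ell\to\infty}\,t_\ell^{-2}E(u_\ell)\ge\lambda_1.
\end{equation}
We pass to a subsequence realizing the lower limit, and may assume that $E(u_\ell)\le Ct_\ell^2$. Let $v_\ell=u_\ell/t_\ell$. By \eqref{loc}, the quantities $[v_\ell]_s$, $\Def(\chi_iv_\ell)$ and $\|\nabla(\chi_0v_\ell)\|_2$ are bounded. Along a further subsequence, $v_\ell\to v$ in $L^2$, where $v\in H^s(\R^n)$, $\|v\|_2=1$ and $\chi_0v\in H^1(\R^n)$.

Fix $i\ge1$. By \eqref{BE},
$$\chi_iv_\ell=b_\ell U_{\mu_\ell}(\cdot-y_\ell)+g_\ell,\qquad\|\nabla g_\ell\|_2\le C.$$
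We have $t_\ell g_\ell\to0$ in $L^{2^*}$, and $(\chi_iu_\ell)^{2^*}dx\to\frac1k\delta_{z_i}$. It follows that $\mu_\ell\to0$ and $y_\ell\to z_i$. Since $\chi_iv_\ell$ vanishes outside $B_{2r}(z_i)$, the numbers $b_\ell\mu_\ell^{m/2}$ are bounded. Therefore $\chi_iv_\ell$ is bounded in $L^{2^*}$ away from $z_i$, and
$$\chi_iv=b|x-z_i|^{-m}+g,\qquad b\in\R,\quad g\in D^{1,2}(\R^n).$$
Both $\chi_iv$ and $g$ belong to $L^{2n/(n-2s)}$ near $z_i$. The function $|x-z_i|^{-m}$ does not, because $n\ge4-2s$. Hence $b=0$. We conclude that $v=\sum_{i\ge0}\chi_i^2v\in H^1(\R^n)$. Since $v$ vanishes outside the smooth domain $\Omega$, we have $v\in\X$.

Let $\psi\in C_0^\infty(\Omega\setminus\{z_1,\dots,z_k\})$ and $\tilde u_\ell=u_\ell-t_\ell\psi$. As $v_\ell$ is bounded in $L^{2^*}$ on the support of $\psi$,
$$\|\chi_i\tilde u_\ell\|_{2^*}^{2^*}=\|\chi_iu_\ell\|_{2^*}^{2^*}+O(t_\ell^{2^*})\ge\frac1k-o(t_\ell^2),$$
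where we used \eqref{beta} and \eqref{mass} with $\delta_1\to0$. We apply \eqref{IMS} and the Sobolev inequality to $\tilde u_\ell$, and get
$$\|\nabla\tilde u_\ell\|_2^2\ge k^{2/n}S-Ct_\ell^2\|v-\psi\|_2^2-o(t_\ell^2),$$
with $C$ independent of $\psi$. On the other hand,
$$\|\nabla u_\ell\|_2^2=\|\nabla\tilde u_\ell\|_2^2-2t_\ell^2\int v_\ell\Delta\psi-t_\ell^2\|\nabla\psi\|_2^2.$$
Together with the lower semicontinuity of $[\cdot]_s$, this gives
$$\liminf_{\ell\to\infty}t_\ell^{-2}E(u_\ell)\ge[v]_s^2+2\int\nabla v\cdot\nabla\psi-\|\nabla\psi\|_2^2-C\|v-\psi\|_2^2.$$
Points have zero capacity, so we may let $\psi\to v$ in $\X$. The right-hand side tends to $\rho(v)^2\ge\lambda_1$, which proves \eqref{claim}.

\medskip
\textsc{Step 3: the bound on $\Sigma_\delta$.} Fix $\lambda'\in(0,\lambda_1)$, with $\lambda'>\lambda$ if $p=1$. By Step~2 and the compactness of $\DD$, if $\delta$ is small and $\Theta(u)\in\Sigma_\delta$, then
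\begin{equation}\label{coer}
E(u)\ge\lambda'\|u\|_2^2,\qquad\text{and hence, by \eqref{loc},}\qquad[u]_s^2\le CE(u).
\end{equation}
For $t_0=(k^{2/n}S)^{m/4}$ we compute
$$J(t_0u)=\frac{kS^{n/2}}n+\frac{t_0^2}2E(u)-\frac{\lambda t_0^{p+1}}{p+1}\int u^{p+1}.$$
If $p=1$, then $\lambda\int u^2\le(\lambda_+/\lambda')E(u)$, and $\lambda_+/\lambda'<1$. If $p>1$, let $q=(p-1)n/(2s)$, so that $0<q<2^*$. The inequalities of H\"older and Sobolev, and \eqref{coer}, give
$$\int u^{p+1}\le C[u]_s^2\Big(\int u^q\Big)^{2s/n}\le CE(u)\Big(\int u^q\Big)^{2s/n}.$$
Here $\int u^q\to0$ uniformly as $\delta\to0$, because $\Theta(u)$ concentrates at $k$ points. In both cases, for small $\delta$,
\begin{equation}\label{well}
I(u)\ge k+cE(u)\ge k\qquad\text{whenever }\Theta(u)\in\Sigma_\delta.
\end{equation}
We fix such a $\delta$, so small that \eqref{loc} holds with $\delta_1=2\delta$.

\medskip
\textsc{Step 4: the bound on $\Gamma_\delta$.} Suppose that $\Theta(u_\ell)\in\Gamma_\delta$ and $I(u_\ell)\to k$. Along a subsequence, $\Theta(u_\ell)\to\nu\in\Gamma_\delta$. We use Step~1 with a point $\bar\nu\in\DD$ nearest to $\nu$.

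By \eqref{well} and \eqref{coer}, $E(u_\ell)\to0$ and $\|u_\ell\|_2\to0$. Then \eqref{loc} shows that $\chi_0u_\ell\to0$ in $L^{2^*}$ and $\Def(\chi_iu_\ell)\to0$ for $i\ge1$. By \eqref{BE} and \eqref{mass}, each $\chi_iu_\ell$ is asymptotic in $L^{2^*}$ to a nonzero multiple of one bubble. Since $\chi_iu_\ell$ has bounded support and tends to zero in $L^2$, this bubble concentrates at a point, along a subsequence. Thus $\nu\in\BB_k(\overline\Omega)$, which contradicts \eqref{disj}.
\end{proof}

\section{An intersection property}\label{sec:top}
Let $\pi:\R^n\to\R^{d-1}$ be a linear map of maximal rank on each simplex of $P$; a generic map has this property. Each \emph{slice} $P\cap\pi^{-1}(z)$ meets each simplex in a segment, a point or the empty set. Hence there is $A\ge1$ such that, for all large $k$,
\begin{equation}\label{slice}
\text{every slice is a union of at most $k/2$ sets of diameter at most $A/k$.}
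\end{equation}
Let $\mathcal Z_k$ be the compact set of measures in $\BB_k(P)$ that are supported in a single slice. If $d=1$, then $\mathcal Z_k=\BB_k(P)$.

\begin{proposition}\label{prop:top}
Let $k=2^h$, let $r_0$ be small and let $0<\delta\le\delta_0$. Let $H:\mathcal Z_k\times[0,1]\to\PP$ be continuous, with $H(\nu,0)=\nu$. Suppose that $H(\nu,t)\notin\Sigma_\delta$ whenever $t=1$ or $\nu\in\BB_{k-1}(P)$. Then the image of $H$ meets $\Gamma_\delta$.
\end{proposition}

\begin{proof}
Suppose that it does not. We define an intersection number modulo~$2$ and compute it at $t=0$ and at $t=1$.

\medskip
\textsc{Step 1: the intersection number.} Let $Y$ be the set of unordered $k$-tuples $y=\{(\xi_i,t_i)\}$ such that $\xi_i\in M$, the points $f(\xi_i)$ are distinct, $t_i>0$ and $\sum t_i=1$. It is a manifold of dimension $N=dk+k-1$. Put
$$\nu_y=\sum_it_i\delta_{f(\xi_i)},\qquad Z=\{y\in Y:\ \nu_y\in\mathcal Z_k\}.$$
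The map $y\mapsto\nu_y$ is proper from $Y$ to $\BB_k(P)\setminus\BB_{k-1}(P)$.

The symmetric group acts on the quotient of $(\R^{d-1})^k$ by its diagonal. This defines a vector bundle over $Y$ of rank $(d-1)(k-1)$. The section $y\mapsto(\pi f(\xi_i))_i$ vanishes exactly on $Z$, and it pulls the Thom class back to
$$\mathfrak e\in H^{(d-1)(k-1)}(Y,Y\setminus Z).$$

Let $\mathcal U=\{\nu\in\PP:\dist(\nu,\DD)<\delta\}$ and $\bc(\nu)=\int x\,d\nu$. If $r_0$ is small, $\bc$ maps $\mathcal U$ into $\Omega'$. Let $\mathfrak t\in H^{2k-2}(T,T\setminus\DD_0)$ be the Thom class of $\DD_0$, and set
$$\omega=\Pi^*\mathfrak t\smile\bc^*\mathfrak a\in H^{2k-2+d}(\mathcal U,\mathcal U\setminus\Sigma_\delta).$$

By Dugundji's extension theorem \cite{Dug}, there is a continuous map $\widetilde H:Y\times[0,1]\to\PP$ with $\widetilde H(y,t)=H(\nu_y,t)$ for $y\in Z$ and $\widetilde H(y,0)=\nu_y$ for all $y$. Consider
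$$K=(Z\times[0,1])\cap\widetilde H^{-1}(\Sigma_\delta).$$
This set is compact, because $H$ avoids $\Sigma_\delta$ on $\BB_{k-1}(P)$. It lies in the open set $O=\widetilde H^{-1}(\mathcal U)$, because $H$ avoids $\Gamma_\delta$. Since $(d-1)(k-1)+2k-2+d=N$, excision gives a class
$$\mathfrak e\smile\widetilde H^*\omega\in H^N(O,O\setminus K)\cong H^N\big(Y\times[0,1],(Y\times[0,1])\setminus K\big).$$
Let $K'$ be the projection of $K$ to $Y$. We restrict this class to $Y\times\{t\}$ and evaluate it on the fundamental class in $H_N(Y,Y\setminus K')$, see \cite[Lemma~3.27]{Hat}. By homotopy invariance, the resulting element of $\Z_2$ does not depend on $t$. It is zero at $t=1$, since $K$ does not meet $Y\times\{1\}$.

\medskip
\textsc{Step 2: its value at $t=0$.} Let $\sigma$ range over the $d$-simplices of $P$. Let $z_\sigma$ be the barycenter of $\sigma$, and let $N_\sigma$ be the number of $d$-simplices of $M$ mapped onto $\sigma$. The complement of the points $z_\sigma$ in $P$ deformation retracts onto the $(d-1)$-skeleton. Hence $\mathfrak a|_P$ is the image of a sum $\sum_\sigma a_\sigma\mathfrak o_\sigma$, where $a_\sigma\in\Z_2$ and $\mathfrak o_\sigma$ generates $H^d(P,P\setminus\{z_\sigma\})$. Moreover,
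$$\sum_\sigma a_\sigma N_\sigma=\langle\mathfrak a,f_*[M]\rangle=1.$$
Fix a retraction $\pr$ of a neighbourhood of $P$ onto $P$, homotopic in $\Omega$ to the inclusion. If $r_0$ is small and $\nu_y\in\mathcal U$, then $\bc(\nu_y)$ lies in this neighbourhood. Also $\Pi(\nu_y)=\nu_y$, by \eqref{atoms}. The number to be computed is therefore $\sum_\sigma a_\sigma n_\sigma$, where $n_\sigma$ is the evaluation of the product of $\mathfrak e$ with the pull-backs of $\mathfrak t$ and $\mathfrak o_\sigma$. This product is supported on the set of $y$ such that
\begin{equation}\label{sys}
y\in Z,\qquad\nu_y\in\DD_0,\qquad\pr(\bc(\nu_y))=z_\sigma.
\end{equation}

Let $y$ satisfy \eqref{sys}. For small $r_0$, the atoms of $\nu_y$ are close to $z_\sigma$, so they lie in the interior of $\sigma$, and $\bc(\nu_y)=z_\sigma$. The tangent space of $\sigma$ meets $\ker\pi$ in a line, spanned by a unit vector $e$. Since $y\in Z$, we must have $e_\w=\pm10^{-|\w|}r_0\,e$ for every $\w$. Whatever the signs, the atoms of $\nu_y$ are the $k$ points
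$$z_\sigma+r_0\sum_{l=0}^{h-1}\pm10^{-l}e.$$
Thus exactly one measure arises, and \eqref{sys} has exactly $N_\sigma^k$ solutions in $Y$.

Near each solution, $Y$ has as coordinates the point $\bc(\nu_y)\in\sigma$, the vectors $e_\w$ tangent to $\sigma$, and $k-1$ of the weights. In these coordinates, \eqref{sys} prescribes
$$\bc(\nu_y),\qquad(\pi e_\w,|e_\w|)_{\w},\qquad t_1,\dots,t_{k-1}.$$
These functions define a local diffeomorphism, because each $e_\w$ is a nonzero vector of $\ker\pi$. So each solution contributes $1$, and $n_\sigma=N_\sigma^k\equiv N_\sigma\pmod2$. The intersection number at $t=0$ equals $1$, a contradiction.
\end{proof}

\section{Solutions of the critical problem}\label{sec:crit}

\subsection{Infinitely many solutions}
We first show that there are PS levels just above the large powers of two.

\begin{proposition}\label{prop:levels}
Assume \eqref{top} and \eqref{srange}, and let $n\ge4-2s$ and $1\le p<1+\frac{4s}{n-2}$. There are positive numbers $\epsilon_k\to0$ such that, for every large $k=2^h$, the interval $(k,k+\epsilon_k]$ contains a PS level.
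\end{proposition}

\begin{proof}
Condition \eqref{srange} is equivalent to $2-2s>m/(m+1)$. We can thus take $\e=1$ and choose $\tau>m/(m+1)$ satisfying \eqref{tau}.

Let $\nu\in\mathcal Z_k$ and $0<\mu\le1/k$. By \eqref{slice}, we may apply Lemma~\ref{lem:sum} with $\varrho=A/k$ and $N=k/4$. If $\nu$ has at most $k-1$ atoms, we may do so with $k-1$ points. This gives
\begin{equation}\label{up}
I(\nu*\varphi_\mu)\le k+Ck\mu^\tau-ck(k\mu)^m,
\end{equation}
with constants independent of $k$, and the bound improves by $1$ if $\nu\in\BB_{k-1}(P)$. The difference of the last two terms is negative unless $\mu^{m-\tau}\le(C/c)k^{-m}$. Hence it never exceeds
$$\epsilon_k:=C'k^{1-\frac{\tau m}{m-\tau}},$$
which tends to zero because $\tau>m/(m+1)$. For large $k$ we therefore have $I(\nu*\varphi_\mu)\le k+\epsilon_k$, and
\begin{equation}\label{below}
I(\nu*\varphi_\mu)<k\qquad\text{if }\mu=1/k\ \text{ or }\ \nu\in\BB_{k-1}(P).
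\end{equation}

Fix such a $k=2^h$. Choose $r_0$ as in Proposition~\ref{prop:top}, and then $\delta$ and $\eta<\epsilon_k$ as in Proposition~\ref{prop:low}. Suppose that $(k,k+\epsilon_k]$ contains no PS level. By \eqref{defo} there is a retraction $\mathcal R:I^{k+\epsilon_k}\to I^{k+\eta/2}$.

Let $\mu_0\in(0,1/k)$ be so small that $Ck\mu_0^\tau\le\eta/2$. By \eqref{up}, $\mathcal R$ fixes $\nu*\varphi_{\mu_0}$. We define a homotopy $H$ on $\mathcal Z_k$ by following the two paths
$$(1-t)\nu+t\,\Theta(\nu*\varphi_{\mu_0}),\quad0\le t\le1,\qquad\text{then}\qquad\Theta\big(\mathcal R(\nu*\varphi_\mu)\big),\quad\mu_0\le\mu\le\frac1k.$$

Consider the first path. We have $\|\nu*\varphi_{\mu_0}\|_{2^*}\ge\|\varphi_{\mu_0}\|_{2^*}/k$, and $\varphi_{\mu_0}^{2^*}$ concentrates at the origin as $\mu_0\to0$. So, uniformly in $\nu$ and $t$, this path stays within a distance $o(1)$ of the probability measures carried by the support of $\nu$. By \eqref{disj} and compactness, if $\mu_0$ is small it avoids $\Gamma_\delta$, and it avoids $\Sigma_\delta$ when $\nu\in\BB_{k-1}(P)$.

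The second path avoids $\Gamma_\delta$ by Proposition~\ref{prop:low}, since $I\le k+\eta/2$ on the image of $\mathcal R$. If $\mu=1/k$ or $\nu\in\BB_{k-1}(P)$, then \eqref{below} shows that $\mathcal R$ fixes $\nu*\varphi_\mu$. By Proposition~\ref{prop:low} again, the corresponding measure is not in $\Sigma_\delta$. Hence $H$ contradicts Proposition~\ref{prop:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}(2) and of Theorem~\ref{thm:sup}(1)]
For large $k=2^h$, let $c_k\in(k,k+\epsilon_k]$ be a PS level, with $\epsilon_k<1$. By Lemma~\ref{lem:PS}, $c_k=\mathcal E(u_k)+\kappa_k$ with $\kappa_k$ an integer. Since $c_k$ is not an integer, $u_k\ne0$, so $u_k$ solves \eqref{P}. The fractional part of $\mathcal E(u_k)$ belongs to $(0,\epsilon_k]$. These fractional parts are positive and tend to zero, so the energies $\mathcal E(u_k)$ take infinitely many values.
\end{proof}

\subsection{The remaining cases}\label{sec:BC}
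When Proposition~\ref{prop:low} is not available, we use the induction of Bahri and Coron. It requires only upper bounds, and it applies for every $p$.

We recall the facts on the spaces $\BB_\kappa=\BB_\kappa(M)$ that are used in \cite{BC}; here $\BB_0=\emptyset$. The set $T_\kappa=\BB_\kappa\setminus\BB_{\kappa-1}$ is a manifold, and its fundamental class comes from a class $b_\kappa\in H_*(\BB_\kappa,\BB_{\kappa-1})$. The cone over $\BB_{\kappa-1}$ with vertex at a fixed point of $M$ defines a class $c_\kappa\in H_*(\BB_\kappa,\BB_{\kappa-1})$. For $\kappa\ge2$ it satisfies $\partial c_\kappa=b_{\kappa-1}$ in $H_*(\BB_{\kappa-1},\BB_{\kappa-2})$, while $c_1$ is the class of a point.

Let $\mathfrak a_\kappa\in H^d(T_\kappa)$ be the transfer of $f^*\mathfrak a$, that is, its sum over the $\kappa$ atoms. Since $f^*\mathfrak a$ is Poincar\'e dual to a point, $\mathfrak a_\kappa$ is dual to the cone. In other words,
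\begin{equation}\label{cap}
c_\kappa=\mathfrak a_\kappa\frown b_\kappa\quad\text{in }H_*(T_\kappa,T_\kappa\setminus K),\text{ for every compact }K\subset T_\kappa.
\end{equation}

\begin{proposition}\label{prop:BC}
Let $\varphi_\mu\ge0$, for $0<\mu\le\mu_*$, be a continuous family in $H^1_0(B_R)$, with $R<\dist(P,\partial\Omega)$ and $\|\nabla(\varphi_\mu-U_\mu)\|_2\to0$ as $\mu\to0$. Suppose that for some $k$:
\begin{itemize}
\item[(a)] $I(\nu*\varphi_\mu)\le\kappa+\frac12$ for $1\le\kappa\le k$, $\nu\in\BB_\kappa(P)$ and $\mu\le\mu_*$;
\item[(b)] $I(\nu*\varphi_{\mu_*})<k$ for $\nu\in\BB_k(P)$.
\end{itemize}
Then \eqref{P} has a solution.
\end{proposition}

\begin{proof}
Suppose that there is no solution. By Lemma~\ref{lem:PS}, all PS levels are positive integers. Let $W_\kappa=I^{\kappa+1/2}$. Then $W_0=\emptyset$, since $\inf I$ is a PS level by Ekeland's principle. By (a), the maps
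$$\Phi_\mu\Big(\sum t_i\delta_{\xi_i}\Big)=\sum t_i\varphi_\mu(\cdot-f(\xi_i))$$
send $(\BB_\kappa,\BB_{\kappa-1})$ to $(W_\kappa,W_{\kappa-1})$, and they induce a map $\Phi_*$ in homology that does not depend on $\mu$. We claim that, for $1\le\kappa\le k$,
\begin{equation}\label{ind}
\Phi_*b_\kappa=0\quad\Longrightarrow\quad\Phi_*c_\kappa=0.
\end{equation}
Assume \eqref{ind} for the moment. We have $\Phi_*c_1\ne0$ and $\partial\Phi_*c_\kappa=\Phi_*b_{\kappa-1}$, so by induction $\Phi_*b_k\ne0$. But (b) and \eqref{defo} give $\Phi_*b_k=0$, a contradiction.

To prove \eqref{ind}, we first study $\Phi_\mu$ as $\mu\to0$. Since $[\varphi_\mu]_s+\|\varphi_\mu\|_2\to0$, we have
$$I(\nu*\varphi_\mu)\le I_0(\nu*U_\mu)+o(1)\le\kappa+o(1)$$
uniformly for $\nu=\sum t_i\delta_{x_i}\in\BB_\kappa(P)$. Suppose that $I(\nu*\varphi_\mu)\to\kappa$ along a sequence with $\mu\to0$. By \eqref{exact}, $|x_i-x_j|/\mu\to\infty$ for $i\ne j$. Therefore
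$$I_0(\nu*U_\mu)=\Big(\sum t_i^2\Big)^{n/2}\Big(\sum t_i^{2^*}\Big)^{-m/2}+o(1).$$
The equality case of H\"older's inequality forces $t_i\to1/\kappa$, and so
\begin{equation}\label{near}
\dist\Big(\Theta(\nu*\varphi_\mu),\frac1\kappa\sum\delta_{x_i}\Big)\to0.
\end{equation}

Let $\mathcal A=\{\frac1\kappa\sum_{i=1}^\kappa\delta_{x_i}:x_i\in\overline\Omega\}$. Represent $\mathfrak a$ by a map from $\Omega'$ to a CW model of $K(\Z_2,d)$ that is an abelian topological group. Summing this map over the $x_i$ gives a map on $\mathcal A$. It extends to the $3\delta$-neighbourhood of $\mathcal A$ in $\PP$, for some $\delta>0$, and defines there a class $\omega$ of degree $d$. The pull-back of $\omega$ to $T_\kappa$ under $\sum t_i\delta_{\xi_i}\mapsto\frac1\kappa\sum\delta_{f(\xi_i)}$ is $\mathfrak a_\kappa$. Put
$$\mathcal V_t=\{u\in W_\kappa:\ \dist(\Theta(u),\mathcal A)<t\}.$$

By Lemma~\ref{lem:PS}, $\|I'\|$ is bounded away from zero outside $\mathcal V_\delta$ at levels near $\kappa$. Recall also that $\Theta$ is Lipschitz. For every small $\eta>0$, with $Q=\{I<\kappa-\eta\}$, the quantitative deformation lemma (see \cite[Chapter~2]{Wil}) then gives a deformation $\mathcal H_t$ of $I^{\kappa+\eta}$ with three properties. It does not increase $I$, it moves $\Theta(u)$ by less than $\delta$, and $\mathcal H_1(I^{\kappa+\eta}\setminus\mathcal V_{2\delta})\subset Q$. In particular, $\mathcal H_1(I^{\kappa+\eta})\subset Q\cup\mathcal V_{3\delta}$.

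We choose $\eta$ and then $\mu$ small, so that $\Phi_\mu(\BB_\kappa)\subset I^{\kappa+\eta}$ and the open set $O=\{I\circ\Phi_\mu>\kappa-2\eta\}$ lies in $T_\kappa$. By \eqref{near}, we can also arrange that on $O$ the measure $\Theta\circ\Phi_\mu$ is within $\delta$ of $\frac1\kappa\sum\delta_{f(\xi_i)}$. A linear homotopy then gives $\Phi_\mu^*\Theta^*\omega=\mathfrak a_\kappa$ on $O$. The set $K=\{I\circ\Phi_\mu\ge\kappa-\eta\}$ is a compact subset of $O$.

By \eqref{defo}, the inclusions induce isomorphisms
$$H_*(W_\kappa,W_{\kappa-1})\cong H_*(W_\kappa,Q)\cong H_*(I^{\kappa+\eta},Q).$$
Suppose that $\Phi_*b_\kappa=0$. The maps $\mathcal H_t\circ\Phi_\mu$ send $(\BB_\kappa,\BB_{\kappa-1})$ to $(Q\cup\mathcal V_{3\delta},Q)$. Applying $\mathcal H_1$, we find that the image of $b_\kappa$ under $\Phi_\mu$ vanishes in
$$H_*(Q\cup\mathcal V_{3\delta},Q)\cong H_*(\mathcal V_{3\delta},\mathcal V_{3\delta}\cap Q).$$
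We take the cap product with $\Theta^*\omega$ and use naturality for the map $\Phi_\mu:(O,O\setminus K)\to(\mathcal V_{3\delta},\mathcal V_{3\delta}\cap Q)$. By \eqref{cap}, the image of $c_\kappa$ vanishes in the same group, hence in $H_*(W_\kappa,Q)$. This proves \eqref{ind}.
\end{proof}

To apply Proposition~\ref{prop:BC}, suppose that $\tau$ satisfies \eqref{tau} and
\begin{equation}\label{tau2}
\tau>\frac{dm}{d+m}.
\end{equation}
For large $k$, the complex $P$ is a union of at most $k/2$ sets of diameter at most $\varrho=A_1k^{-1/d}$. Let
$$\mu_*=A_2k^{-\frac{m}{d(m-\tau)}},$$
with $A_2$ large and independent of $k$. For large $k$ we have $\mu_*\le\varrho$, and $k\mu_*^\tau\to0$ by \eqref{tau2}. We use Lemma~\ref{lem:sum} with $N=0$ and with $N=\lfloor k/2\rfloor$. For a large fixed $k$, it gives
\begin{equation}\label{ab}
\max_{\nu\in\BB_\kappa(P)}I_\e(\nu*\varphi_\mu)\le\kappa+\frac14\quad(\kappa\le k,\ \mu\le\mu_*),\qquad\max_{\nu\in\BB_k(P)}I_\e(\nu*\varphi_{\mu_*})<k.
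\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lin}(1) and of Theorem~\ref{thm:sup}(2)]
For $p=1$ and $\lambda\ge\lambda_1$ there is no solution, by \cite[Theorem~1.4]{BDVV}. For $\lambda<\lambda_1$ and $n\ge4-2s$, existence follows from Theorem~\ref{thm:lin}(2).

It remains to consider $n=3$ and $s<1/2$. Then $m=1$ and $d\le2$, so $\e=1$ and $\tau=3/4$ satisfy \eqref{tau} and \eqref{tau2}. Since $I\le I_1$, the bounds \eqref{ab} give (a) and (b) of Proposition~\ref{prop:BC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The homology of $G$ in positive degrees is generated by finitely many maps $f:M\to G$ as in Section~\ref{sec:set}. By assumption, for one of them $(\theta f)_*[M]\ne0$ in $H_d(\Omega)$. It suffices to find $\theta_0$ for each such $f$.

We carry out the construction above in $G$, with $\e=0$ and $\tau\in(\frac{dm}{d+m},m)$. This gives $k$, $\mu_*$ and $\varphi_\mu$, depending only on $n$, $G$ and $f$, for which \eqref{ab} holds. We then replace $P$ by $\theta P$ and $\varphi_\mu$ by $\theta^{-m/2}\varphi_{\mu/\theta}(\cdot/\theta)$. The functional $I_0$ is invariant under this scaling. For nonnegative $u\in H^1_0(\theta G)$ and $\lambda\ge0$, \eqref{interp} and the Poincar\'e inequality give
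$$I(u)\le I_1(u)\le(1+C\theta^{2-2s})^{n/2}I_0(u),\qquad C=C(n,s,G).$$
For small $\theta$, conditions (a) and (b) follow from \eqref{ab}, and Proposition~\ref{prop:BC} provides a solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. \textbf{41} (1988), 253--294.

\bibitem{BDVV} S. Biagi, S. Dipierro, E. Valdinoci, E. Vecchi, \emph{A Brezis--Nirenberg type result for mixed local and nonlocal operators}, arXiv:2209.07502.

\bibitem{BE} G. Bianchi, H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{Biswas} A. Biswas, \emph{The Pohozaev identity for mixed local-nonlocal operators}, arXiv:2410.16661.

\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

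\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CGMS} S. Chakraborty, D. Gupta, S. Malhotra, K. Sreenadh, \emph{Global compactness result for a Brezis--Nirenberg-type problem involving mixed local nonlocal operator}, arXiv:2504.15968.

\bibitem{CM} H. Chen, L. Ma, \emph{Positive solutions of Yamabe-type equations with general potentials}, arXiv:2610.34417.

\bibitem{Dug} J. Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem{Fuks} D. B. Fuks, \emph{Cohomologies of the braid group mod $2$}, Funct. Anal. Appl. \textbf{4} (1970), 143--151.

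\bibitem{Gromov} M. Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. \textbf{13} (2003), 178--215.

\bibitem{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Kh} K. Khachnaoui, \emph{Two distinct thresholds and saddle-node bifurcation in mixed local--nonlocal Brezis--Nirenberg problems}, arXiv:2612.26608.

\bibitem{MW} C. Mercuri, M. Willem, \emph{A global compactness result for the $p$-Laplacian involving critical nonlinearities}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 469--493.

\bibitem{RRY} T. Rana, M. Ruzhansky, Z. Yang, \emph{Topological effects on bubbling in the critical Dirichlet problem on hyperbolic domains: $3\le N\le5$}, arXiv:2608.19356.

\bibitem{Struwe} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. \textbf{187} (1984), 511--517.

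\bibitem{SW} A. Szulkin, T. Weth, \emph{The method of Nehari manifold}, in: Handbook of Nonconvex Analysis and Applications, International Press, 2010, 597--632.

\bibitem{Thom} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem{Wil} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, 1996.

\bibitem{Neu} \emph{Infinitely many positive solutions to the critical Neumann problem by minimax principle}, preprint, arXiv:2612.40187.

\end{thebibliography}
\end{document}
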